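\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rest}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Ult}{Ult}

\begin{document}
\title{The Mitchell order without closure assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Mitchell order is wellfounded on all extenders below
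rank-to-rank type outside one exceptional class (see
Definition~\ref{exceptional}), with no closure assumption on the extenders or
their ultrapowers. The exceptional class remains untreated. It follows that the
order is wellfounded outright if extenders are required to measure all subsets
of their space. We also show that if there is a supercompact cardinal, then some
weakly normal countably complete ultrafilter is amenable to its own ultrapower.
This answers a question of Goldberg.
\end{abstract}

The \textit{Mitchell order} is the relation on extenders, short or long, given by
$F\lhd E$ iff $F\in \Ult(V,E)$. We use a covering argument to locate its infinite
descending sequences. Exceptional extenders are introduced in
Definition~\ref{exceptional}. Briefly, the space $\lambda$ of such an extender has
countable cofinality, its generators are cofinal in the image of $\lambda$, and
its ultrapower contains $H_\lambda$ but does not compute $\lambda^+$ correctly.

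\begin{theorem}[Main Theorem]\label{main}
Suppose $\la E_n : n<\omega\ra$ is a sequence of extenders such that
$E_{n+1}\lhd E_n$ for all $n$. Then for infinitely many $n$, $E_n$ is rank-to-rank
or exceptional.
\end{theorem}

In particular, $\lhd$ is wellfounded on the extenders $E$ which are not
rank-to-rank and satisfy at least one of the following: the generators of $E$ are
bounded in the image of its space; the length or the space of $E$ has uncountable
cofinality; the ultrapower by $E$ computes the successor of the space correctly.

In the presentation of \cite[Section 26]{Kanamori}, every measure of an extender
lives on its whole space. We write $E^*$ for this presentation of $E$ (see
Section~\ref{extenders}). For it there are no exceptions.

\begin{corollary}\label{total}
There is no sequence of extenders $\la E_n : n<\omega\ra$ such that
$E^*_{n+1}\in \Ult(V,E_n)$ for all $n$.
\end{corollary}

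Mitchell defined his order in \cite{Mitchell} for normal measures, on which it is
wellfounded. Steel took up the wellfoundedness problem for extenders in
\cite{Steel}, where he recorded that a rank-to-rank extender produces an infinite
descending sequence. Neeman, in \cite{Neeman}, proved that the order is wellfounded
on the downward closed\footnote{This notion plays no role below.} extenders which
are not rank-to-rank. It is also wellfounded on nonprincipal countably complete
ultrafilters (see \cite{Seed}). Later work has concentrated on the illfounded part.
Ben-Neria and M\"uller determined the lengths of the transitive descending chains
in \cite{BM}, and Goldberg, in \cite{Conjecture}, proved Steel's conjecture on the
critical points of descending sequences of rank-to-rank extenders.

Neeman's theorem is the strongest published wellfoundedness result known to us.
Outside the exceptional class, the Main Theorem removes its closure hypothesis.
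We fall short of removing that hypothesis everywhere: we do not know whether
$\lhd$ is wellfounded on all extenders that are not rank-to-rank. The method of
passing to Skolem hulls inside successive ultrapowers to obtain descending ordinals
comes from the iterability proofs of Martin and Steel \cite{IT}. The difficulty here
is that the hull must contain infinitely many prescribed points, and the sequence of
these points need not belong to the ultrapower. We deal with this by covering them
with the image of a single small set.

One can also weaken membership to amenability. An ultrafilter $U$ is
\textit{amenable to its own ultrapower} if $U\cap \Ult(V,U)\in \Ult(V,U)$. In
\cite[Section 2.2]{Internal}, Goldberg obtained such an ultrafilter from a
supercompact cardinal. His example is isomorphic to a weakly normal ultrafilter, but
amenability is not invariant under isomorphism, and he left open whether a weakly
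normal countably complete ultrafilter can itself have this property. We settle
this question in Section~\ref{amenability}.

\begin{theorem}\label{weakly normal}
Suppose $\kappa$ is supercompact. Then there is a $\kappa$-complete weakly normal
uniform ultrafilter on a regular cardinal which is amenable to its own ultrapower.
\end{theorem}

\section{Preliminaries}

We work in $ZFC$. Our reference for extenders and supercompactness is
\cite{Kanamori}. For an infinite cardinal $\lambda$, $H_\lambda$ is the collection of
sets whose transitive closure has size less than $\lambda$.

\subsection{Extenders and hulls}\label{extenders}

Let $j:V\rightarrow M$ be a nontrivial elementary embedding into a transitive class
and let $\nu>\cp(j)$. For $a\in[\nu]^{<\omega}$, let $\mu_a$ be the least ordinal such
that $a\subseteq j(\mu_a)$, and let
\[
E_a=\{A\subseteq[\mu_a]^{|a|} : a\in j(A)\}.
\]
An \textit{extender} is a sequence $E=\la E_a : a\in[\nu]^{<\omega}\ra$ obtained in this
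way. Its \textit{length} is $\lh(E)=\nu$ and its \textit{space} is
$\spa(E)=\sup_a\mu_a$. We let $j_E:V\rightarrow M_E=\Ult(V,E)$ be the ultrapower
embedding. Then $E$ is also derived from $j_E$, $\lh(E)\leq j_E(\spa(E))$, and each
element of $M_E$ is $j_E(f)(a)$ for some $a\in[\nu]^{<\omega}$ and some function $f$ on
$[\mu_a]^{|a|}$. We say $E$ is \textit{short} if $\spa(E)=\cp(j_E)$. We define $E^*$ as we
defined $E$, using $\spa(E)$ in place of each $\mu_a$.

Given a set of ordinals $Y$, we let
\[
\Hull_E(Y)=\{j_E(f)(a) : f \text{ is a function and }
a\in[Y]^{<\omega}\cap\operatorname{dom}(j_E(f))\}.
\]
This is an elementary substructure of $M_E$ which includes $Y$ and the range of $j_E$.

\begin{definition}[Exceptional extender]\label{exceptional}
An extender $E$ is exceptional if, letting $\lambda=\spa(E)$,
\begin{enumerate}
\item $\cf(\lambda)=\omega$,
\item there is no $\sigma<\lambda$ such that $M_E=\Hull_E(j_E(\sigma))$,
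\item $H_\lambda\subseteq M_E$,
\item $(\lambda^+)^{M_E}<\lambda^+$.
\end{enumerate}
\end{definition}

\subsection{Strength}

The \textit{critical sequence} of $E$ is given by $\kappa_0=\cp(j_E)$,
$\kappa_{m+1}=j_E(\kappa_m)$ and $\kappa_\omega=\sup_m\kappa_m$. We say $E$ is
\textit{rank-to-rank} if $V_{\kappa_\omega}\subseteq M_E$. Kunen's theorem \cite{Kunen}
says that $\pw(\kappa_\omega)\not\subseteq M_E$.

We let $\str(E)$ be the least ordinal $\lambda$ such that $\pw(\lambda)\not\subseteq M_E$.
This $\lambda$ is a cardinal, $\kappa_0<\lambda\leq\kappa_\omega$, and
$H_\lambda=(H_\lambda)^{M_E}$. Clauses 3 and 4 of Definition~\ref{exceptional} imply that
$\str(E)=\spa(E)$ for exceptional $E$.

\begin{lemma}\label{strength}
Let $E$ be an extender with critical sequence $\la\kappa_m : m\leq\omega\ra$ and let
$\lambda=\str(E)$.
\begin{enumerate}
\item If $\kappa_m<\lambda$ then $\kappa_m$ is inaccessible and $\kappa_{m+1}$ is
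inaccessible in $M_E$.
\item $E$ is rank-to-rank iff $\lambda=\kappa_\omega$. In this case $\spa(E)\geq\lambda$.
\item If $E$ is not rank-to-rank then $(2^\lambda)^{M_E}\leq j_E(\eta)$ for some infinite
cardinal $\eta<\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause 1 follows by induction on $m$, as a cardinal below $\lambda$ which is inaccessible
in $M_E$ is inaccessible in $V$. So if $\lambda=\kappa_\omega$ then
$V_\lambda=H_\lambda\subseteq M_E$. The converse is immediate from Kunen's theorem. Suppose
$\lambda=\kappa_\omega$ and $\sigma=\spa(E)<\lambda$. Pick $m$ with $j_E(\sigma)<\kappa_m$.
Counting representations gives
$|\kappa_{m+1}|\leq|j_E(\sigma)|\cdot\kappa_m^{|\sigma|}=\kappa_m$, which contradicts
clause 1. This proves clause 2.

For clause 3, pick $m$ with $\kappa_m<\lambda\leq\kappa_{m+1}$. If $\lambda<\kappa_{m+1}$
then $\eta=\kappa_m$ works by clause 1. If $\lambda=\kappa_{m+1}$, let $\eta=2^{\kappa_m}$.
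Then $j_E(\eta)=(2^\lambda)^{M_E}$. Also $\eta\leq(2^{\kappa_m})^{M_E}<\lambda$, because
$\pw(\kappa_m)\subseteq M_E$ and $\lambda$ is inaccessible in $M_E$.
\end{proof}

\begin{lemma}\label{agreement}
Suppose $F\lhd E$ and $\lambda=\str(E)$.
\begin{enumerate}
\item Each of the ordinals $\mu_a$ associated to $F$ is less than $\lambda$. Hence
$\spa(F)\leq\lambda$.
\item $j_F\rest H_\lambda\in M_E$.
\item $j_F(H_{\eta^+})\subseteq M_E$ for every infinite cardinal $\eta<\lambda$.
\item $\str(F)\leq\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $F_a\in M_E$ is an ultrafilter, every subset of $[\mu_a]^{|a|}$ is in $M_E$. This gives
clause 1. If $x\in H_\lambda$ then every function from $[\mu_a]^{|a|}$ into the transitive
closure of $\{x\}$ is in $H_\lambda$. Thus $M_E$ computes $j_F(x)$ correctly from $F$,
uniformly in $x$, which gives clause 2. An element of $j_F(H_{\eta^+})$ is $j_F(f)(a)$ for
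some $f:[\mu_a]^{|a|}\rightarrow H_{\eta^+}$. Such an $f$ is in $H_\lambda$, so clause 3
follows from clause 2.

Suppose clause 4 fails, and let $\la\kappa_m : m\leq\omega\ra$ be the critical sequence of
$F$. We have $\kappa_0=\mu_{\{\kappa_0\}}<\lambda<\str(F)\leq\kappa_\omega$. Pick $m$ with
$\kappa_m\leq\lambda<\kappa_{m+1}$. By Lemma~\ref{strength}, $\kappa_m$ is inaccessible. Any
$A\subseteq\lambda$ is in $M_F$, so it is $j_F(f)(a)$ for some
$f:[\mu_a]^{|a|}\rightarrow V_{\kappa_m}$. Then $f\in H_\lambda$; when $\kappa_m=\lambda$ this
uses the regularity of $\kappa_m$. By clause 2, $A\in M_E$. Hence
$\pw(\lambda)\subseteq M_E$, a contradiction.
\end{proof}

\section{Shrinking a descending sequence}

This section contains the proofs of the Main Theorem and of Corollary~\ref{total}. Assume
that $\la E_n : n<\omega\ra$ is a counterexample to the Main Theorem. We write $j_n$, $M_n$
and $\Hull_n$ for $j_{E_n}$, $M_{E_n}$ and $\Hull_{E_n}$. By Lemma~\ref{agreement}, after
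deleting finitely many terms we have a cardinal $\lambda$ such that for every $n$,
\begin{enumerate}
\item $E_n$ is neither rank-to-rank nor exceptional,
\item $\str(E_n)=\lambda$,
\item every $a\in[\lh(E_n)]^{<\omega}$ is contained in $j_n(\mu)$ for some $\mu<\lambda$.
\end{enumerate}
We will define ordinals $\sigma_n\leq\lambda$ and hulls $K_n\prec M_n$ for which the order
types of the sets $K_n\cap j_n(\sigma_n^+)$ strictly decrease.

\subsection{The seeds}

Let $P_n$ be the collection of sets of hereditary cardinality at most $\lambda$ in the sense
of $M_n$, and let $\rho_n=(2^\lambda)^{M_n}$. Thus $H_\lambda\cup\{\lambda\}\subseteq P_n$. Fix
a bijection $b_n:P_n\rightarrow\rho_n$ in $M_n$. Using Lemma~\ref{strength}, fix an infinite
cardinal $\eta_n<\lambda$ with $\rho_n\leq j_n(\eta_n)$. Finally, let
$e_n=j_n\rest H_\lambda$.

We have $b_{n+1}\in j_{n+1}(H_{\eta_{n+1}^+})$. So by Lemma~\ref{agreement},
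\[
p_n=\la b_n,\ b_{n+1},\ e_{n+1}\ra\in M_n.
\]
In particular $P_{n+1}\in M_n$. Each element of $P_{n+1}$ is coded by a subset of $\lambda$
lying in $P_{n+1}$, so $P_{n+1}\subseteq P_n$. It follows that
$|\rho_{n+1}|^{M_n}\leq\rho_n$.

\begin{lemma}\label{seeds}
There are ordinals $\sigma_n$ and finite sets $a_{n,k}\subseteq j_n(\sigma_n)$, for
$n,k<\omega$, such that
\begin{enumerate}
\item $p_n\in\Hull_n(a_{n,0})$ and $a_{n+1,k}\in\Hull_n(a_{n,k+1})$,
\item $\eta_n\leq\sigma_n\leq\lambda$ and $(\sigma_n^+)^{M_n}=\sigma_n^+$,
\item if $\sigma_n=\lambda$ then $\cf(\lambda)=\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $n$ \textit{bounded} if $M_n=\Hull_n(j_n(\sigma))$ for some $\sigma<\lambda$. In that case
let $\nu_n=j_n(\sigma)$ for such a $\sigma$, and otherwise let $\nu_n=\lh(E_n)$. Either way
$M_n=\Hull_n(\nu_n)$. Finite sets of ordinals belong to every $M_n$. We can therefore choose
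finite sets $a_{n,k}\subseteq\nu_n$ satisfying clause 1, by recursion on $k$ and
simultaneously for all $n$.

Fix $n$. If $n$ is bounded or $\cf(\lambda)>\omega$, then there is
$\sigma_n\in[\eta_n,\lambda)$ such that $a_{n,k}\subseteq j_n(\sigma_n)$ for all $k$. Clause 2
holds because $\pw(\sigma_n)\subseteq M_n$. Suppose instead that $n$ is not bounded and
$\cf(\lambda)=\omega$. Then $\spa(E_n)=\lambda$, and $E_n$ satisfies the first three clauses of
Definition~\ref{exceptional}. As $E_n$ is not exceptional, $(\lambda^+)^{M_n}=\lambda^+$, and we
let $\sigma_n=\lambda$.
\end{proof}

Fix these objects and let $\tau_n=j_n(\sigma_n)$. Then $\rho_n\leq\tau_n$. Since $j_n$ is
continuous at ordinals of countable cofinality, clause 3 gives
\begin{center}
(*)\quad every finite subset of $\tau_n$ is contained in $j_n(\mu)$ for some $\mu$ with
$\mu\leq\sigma_n$ and $\mu<\lambda$.
\end{center}

\subsection{The hulls}

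The sequence $\la a_{n+1,k} : k<\omega\ra$ may not be in $M_n$, but it is covered by a small set
there. For each $k$, pick $f_{n,k}:[\sigma_n]^{<\omega}\rightarrow[Ord]^{<\omega}$ such that
$a_{n+1,k}$ is a value of $j_n(f_{n,k})$. Let $R_n$ be the union of all values of all the
functions $f_{n,k}$, $k<\omega$. Then $|R_n|\leq|\sigma_n|$, and
$a_{n+1,k}\subseteq j_n(R_n)$ for every $k$. Set
\[
C_{n+1}=\rho_{n+1}\cup\big(j_n(R_n)\cap\tau_{n+1}\big).
\]
Then $C_{n+1}\in M_n$, $C_{n+1}\subseteq\tau_{n+1}$, and $|C_{n+1}|\leq|\tau_n|$ in $M_n$.
Moreover, $a_{n+1,k}\subseteq C_{n+1}$ for every $k$. We now define
\[
K_0=\Hull_0(\tau_0)\qquad\text{and}\qquad K_{n+1}=\Hull_{n+1}(C_{n+1}\cap K_n).
\]

\begin{lemma}\label{contents}
For every $n$, $p_n\in K_n$ and $P_n\subseteq K_n$.
\end{lemma}
\begin{proof}
We show by induction on $n$ that $\rho_n\subseteq K_n$ and that $a_{n,k}\subseteq K_n$ for all
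$k$. This is clear for $n=0$. Assume it for $n$. By clause 1 of Lemma~\ref{seeds}, $K_n$ contains
$p_n$ and each $a_{n+1,k}$. As $b_n\in K_n$ and $\rho_n\subseteq K_n$, we get
$P_n\subseteq K_n$. This is the conclusion of the lemma for $n$.

Next, $b_{n+1}\in K_n$ and its domain $P_{n+1}$ is included in $K_n$. Hence
$\rho_{n+1}\subseteq K_n$. So $\rho_{n+1}$ and the finite sets $a_{n+1,k}$ are all included in
$C_{n+1}\cap K_n$, and therefore in $K_{n+1}$.
\end{proof}

Let $\delta_n=\otp(K_n\cap j_n(\sigma_n^+))$. The Main Theorem follows from the next lemma.

\begin{lemma}[Key Lemma]
For every $n$, $\delta_{n+1}<\delta_n$.
\end{lemma}
\begin{proof}
We omit the subscript $n+1$ from $j_{n+1}$, $e_{n+1}$, $\sigma_{n+1}$, $\tau_{n+1}$ and
$C_{n+1}$. By Lemma~\ref{contents}, $K_n$ contains $e$, $P_{n+1}$, $\rho_{n+1}$ and $\sigma$.

Let $G$ be the set of wellorderings of $\sigma$ which belong to $P_{n+1}$. Then $G\in K_n$ and
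$G\subseteq K_n$. By clause 2 of Lemma~\ref{seeds}, the order types of the members of $G$ are
cofinal in $\sigma^+$. If $\sigma<\lambda$ then $\tau=e(\sigma)$ and $j\rest G=e\rest G$. If
$\sigma=\lambda$ then $\cf(\lambda)=\omega$, so $\tau=\sup e[\lambda]$ and for $W\in G$,
\[
j(W)=\bigcup_{\alpha<\lambda}e\big(W\cap(\alpha\times\alpha)\big).
\]
In both cases $\tau$ and $j\rest G$ belong to $K_n$. Since $j_n(R_n)\in K_n$, we also have
$C\in K_n$.

Working in $M_n$, let $\Gamma$ be the set of ordinals below $\tau$ of the form $e(g)(a)$, where
$g\in H_\lambda$ is a function and $a\in[C]^{<\omega}$. Let
\[
B=\{\text{the rank of $\gamma$ in $j(W)$} : \gamma\in\Gamma,\ W\in G\}.
\]
Then $B$ is a set of ordinals and $B\in K_n$. In $M_n$ we have
$|B|\leq|P_n|\cdot|C|\leq|\tau_n|$.\\

\textit{Claim.} $K_{n+1}\cap j(\sigma^+)\subseteq B\cap K_n$.
\begin{proof}
Let $\xi\in K_{n+1}\cap j(\sigma^+)$. Then $\xi=j(f)(a)$ for some $f$ and some finite
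$a\subseteq C\cap K_n$. By (*), we may assume that $f:[\mu]^{<\omega}\rightarrow\sigma^+$, where
$\mu\leq\sigma$ and $\mu<\lambda$. The range of $f$ is bounded in $\sigma^+$, so it is contained
in the order type of some $W\in G$. Let $g(u)$ be the element of $\sigma$ whose rank in $W$ is
$f(u)$, and let $\gamma=j(g)(a)$. Then $\gamma<\tau$, and $\xi$ is the rank of $\gamma$ in
$j(W)$.

By (*) again, $\gamma<j(\mu')$ for some $\mu'<\lambda$. Let $g'(u)=\min(g(u),\mu')$. Then
$g'\in H_\lambda$ and $\gamma=e(g')(a)$. So $\gamma\in\Gamma$ and $\xi\in B$. Finally, $e$, $g'$,
$a$, $W$ and $j\rest G$ all belong to $K_n$, and hence so does $\xi$.
\end{proof}

Let $\beta=\otp(B)$. Because $|B|\leq|\tau_n|$ in $M_n$, we have
$\beta<(\tau_n^+)^{M_n}=j_n(\sigma_n^+)$. Both $\beta$ and the order isomorphism from $B$ onto
$\beta$ are in $K_n$, and this isomorphism maps $B\cap K_n$ onto $\beta\cap K_n$. By the claim,
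\[
\delta_{n+1}\leq\otp(B\cap K_n)=\otp(\beta\cap K_n)<\delta_n,
\]
where the last inequality holds because $\beta\in K_n\cap j_n(\sigma_n^+)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{total}]
Suppose $E^*_{n+1}\in M_{E_n}$ for all $n$. An extender $E$ can be recovered from $E^*$, since
$\mu_a$ is the least $\mu$ with $[\mu]^{|a|}\in E^*_a$. So $E_{n+1}\lhd E_n$. Also
$\pw(\spa(E_{n+1}))\subseteq M_{E_n}$, that is, $\spa(E_{n+1})<\str(E_n)$. By
Lemma~\ref{agreement} the strengths are eventually constant, so $\spa(E_n)<\str(E_n)$ for all
large $n$. Such an $E_n$ is not exceptional, and by Lemma~\ref{strength} it is not rank-to-rank.
This contradicts the Main Theorem.
\end{proof}

\section{On short extenders in descending sequences}

The words ``for infinitely many $n$'' in the Main Theorem cannot be replaced by ``for all but
finitely many $n$''. To see this we interleave short extenders with the descending sequence
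recorded in \cite{Steel}. The wellfoundedness argument in the proof is the one used in \cite{BM}.

\begin{proposition}
Suppose there is a rank-to-rank extender of length and strength $\lambda$, and some
$\kappa<\lambda$ is $(\lambda+1)$-strong. Then there is a sequence
$F_0\rhd E_0\rhd F_1\rhd E_1\rhd\cdots$ in which every $F_n$ is short.
\end{proposition}
\begin{proof}
Call $(F,E)$ \textit{good} if $E$ is rank-to-rank with $\lh(E)=\str(E)=\lambda$, $F$ is short
with critical point some $\kappa<\lambda$, and $E\in j_F(V_\kappa)$. In this case $E\lhd F$. A good
pair exists: the given rank-to-rank extender is a subset of $V_\lambda$, and we can derive $F$ of
length $j(\kappa)$ from a $(\lambda+1)$-strongness embedding $j$ with $j(\kappa)>\lambda$.

Let $(F,E)$ be good and let $k=j_E$, so that $k(\lambda)=\lambda$. As $k(F)\in M_E$, it suffices
to show that $(k(F),k(E))$ is good. This is true in $M_E$. Let $G$ be either $k(F)$ or $k(E)$. The
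ordinals $\mu_a$ associated to $G$ are below $\lambda$ and $V_\lambda\subseteq M_E$, so we can form
$\Ult(V,G)$. If $f$ is a function on $[\mu_a]^{|a|}$ then
\[
k\circ f=k(f)\circ\big(k\rest[\mu_a]^{|a|}\big)\in M_E,
\]
since the restriction of $k$ is in $V_\lambda$. Hence $[a,f]\mapsto[a,k\circ f]$ embeds
$\Ult(V,G)$ into $\Ult(M_E,G)$, and $\Ult(V,G)$ is wellfounded.

For $\alpha<\lambda$, the two ultrapowers of $V_\alpha$ use the same functions. So the two
ultrapower embeddings agree on $V_\lambda$, and $G$ is an extender in $V$. Goodness is determined
by the extenders together with the restrictions of their embeddings to $V_\lambda$. Therefore
$(k(F),k(E))$ is good in $V$.
\end{proof}

\section{On amenability in place of membership}\label{amenability}

We now prove Theorem~\ref{weakly normal}. A uniform ultrafilter on a regular cardinal $\delta$ is
\textit{weakly normal} if every regressive function on $\delta$ is bounded below $\delta$ on a set
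in the ultrafilter. For a countably complete ultrafilter $D$ we let $j_D:V\rightarrow M_D$ be its
ultrapower embedding. Throughout this section $\kappa$ is supercompact, and a
\textit{normal measure} on $\pw_\kappa(\gamma)$ is a normal fine $\kappa$-complete ultrafilter.

We use two theorems of Solovay \cite{Solovay}.
\begin{enumerate}
\item[(S1)] If $\lambda>\kappa$ is a singular strong limit cardinal then $2^\lambda=\lambda^+$.
\item[(S2)] If $\delta>\kappa$ is regular then there is $S\subseteq\pw_\kappa(\delta)$ which belongs
to every normal measure on $\pw_\kappa(\delta)$ and on which $x\mapsto\sup x$ is
injective.\footnote{Solovay's set is defined from a partition of the ordinals of cofinality
$\omega$ below $\delta$ into stationary sets, and so does not depend on the measure.}
\end{enumerate}
By (S1), any singular strong limit cardinal $\lambda$ of cofinality at least $\kappa$ satisfies the
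hypothesis of the following theorem. Thus it implies Theorem~\ref{weakly normal}.

\begin{theorem}\label{local}
Suppose $\lambda\geq\kappa$, $\lambda^{<\kappa}=\lambda$ and $2^\lambda=\lambda^+$. Then there is a
$\kappa$-complete weakly normal uniform ultrafilter $U$ on $\lambda^+$ such that
$U\cap M_U\in M_U$.
\end{theorem}

The first lemma is Solovay's argument for counting normal measures (see \cite{SRK}), applied one
cardinal higher than usual.

\begin{lemma}\label{capture}
Let $\gamma\geq\kappa$ be a cardinal and let $Y\subseteq\pw(\gamma^+)$. Then there is a normal
measure $D$ on $\pw_\kappa(\gamma)$ such that $Y\cap M_D\in M_D$.
\end{lemma}
\begin{proof}
If $D$ is a normal measure on $\pw_\kappa(\gamma)$ then $(\gamma^+)^{M_D}=\gamma^+<j_D(\kappa)$. So
whether $Y\cap M_D\in M_D$ depends only on $Y$ and $j_D(V_\kappa)$. Let $j:V\rightarrow M$ witness
that $\kappa$ is $|V_{\gamma^++\omega}|$-supercompact. Then $M$ and $V$ have the same sets $Y$, the
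same measures $D$ and the same structures $j_D(V_\kappa)$. Hence they have the same counterexamples
to the lemma for $\kappa$ and $\gamma$.

Let $D$ be derived from $j$ using $j[\gamma]$, and let $k:M_D\rightarrow M$ be the factor map. Then
$k$ fixes every ordinal up to and including $\gamma$. Both models compute $\gamma^+$ correctly, so
$k$ fixes every ordinal up to and including $\gamma^+$. Thus $k(A)=A$ for all
$A\in\pw(\gamma^+)\cap M_D$.

If there is a counterexample then, by the elementarity of $k$, there is one of the form
$k(\bar Y)$. But $k(\bar Y)\cap M_D=\bar Y\in M_D$, a contradiction.
\end{proof}

Fix $\lambda$ as in Theorem~\ref{local} and let $\delta=\lambda^+$. Note that
$\delta^{<\kappa}=\delta$. Let $\mathcal{N}$ be the set of normal measures on $\pw_\kappa(\delta)$.
For $\U\in\mathcal{N}$, let
\[
Z(\U)=\{A\subseteq\delta : \{x : \sup x\in A\}\in\U\}.
\]
This is a $\kappa$-complete ultrafilter on $\delta$, and it is uniform because $\U$ is fine. It is
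also weakly normal. Indeed, if $f(\sup x)<\sup x$ then some element of $x$ exceeds $f(\sup x)$, and
by normality the same element works for almost all $x$.

\begin{lemma}\label{not isolated}
There is $\U\in\mathcal{N}$ such that whenever $\A\subseteq\pw(\delta)$ and $|\A|\leq\delta$, more
than $\delta$ many $\U'\in\mathcal{N}$ satisfy $Z(\U')\cap\A=Z(\U)\cap\A$.
\end{lemma}
\begin{proof}
For $\U\in\mathcal{N}$ we have $\pw(\delta)\subseteq M_\U$. So Lemma~\ref{capture} with
$\gamma=\delta$ shows that every $Y\subseteq\pw(\delta)$ belongs to $j_\U(V_\kappa)$ for some
$\U\in\mathcal{N}$. As $|j_\U(V_\kappa)|\leq 2^\delta$, it follows that $|\mathcal{N}|>2^\delta$.

There are only $2^\delta$ pairs $(\A,\mathcal{B})$ with
$\mathcal{B}\subseteq\A\subseteq\pw(\delta)$ and $|\A|\leq\delta$. If the conclusion fails for
$\U$, then $\U$ is one of at most $\delta$ measures satisfying $Z(\U)\cap\A=\mathcal{B}$, for some
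such pair. So it fails for at most $2^\delta$ members of $\mathcal{N}$.
\end{proof}

\begin{lemma}\label{discrete}
If $\la\U_\xi : \xi<\lambda\ra$ are distinct members of $\mathcal{N}$ then there are pairwise
disjoint sets $A_\xi\in Z(\U_\xi)$.
\end{lemma}
\begin{proof}
For $\xi\neq\eta$ choose $X_{\xi,\eta}\in\U_\xi$ in such a way that
$X_{\xi,\eta}\cap X_{\eta,\xi}=\emptyset$. With $S$ as in (S2), let
\[
X_\xi=\{x\in S : \xi\in x\text{ and }x\in X_{\xi,\eta}\text{ for all }\eta\in x\setminus\{\xi\}\}.
\]
By normality and fineness, $X_\xi\in\U_\xi$. For $\xi\neq\eta$ we have
$X_\xi\cap X_\eta\subseteq X_{\xi,\eta}\cap X_{\eta,\xi}=\emptyset$. As $\sup$ is injective on $S$,
the sets $A_\xi=\{\sup x : x\in X_\xi\}$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\U$ be as in Lemma~\ref{not isolated} and let $Z=Z(\U)$. By Lemma~\ref{capture} with
$\gamma=\lambda$, there is a normal measure $D$ on $I=\pw_\kappa(\lambda)$ such that
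$Z\cap M_D\in M_D$. Let $\A=\pw(\delta)\cap M_D$. Since $|I|=\lambda$,
\[
|\A|\leq|j_D(V_\kappa)|\leq 2^\lambda=\delta.
\]
We can thus choose distinct $\U_x\in\mathcal{N}$, for $x\in I$, such that each $Z_x=Z(\U_x)$
satisfies $Z_x\cap\A=Z\cap\A$. By Lemma~\ref{discrete} there are pairwise disjoint $A_x\in Z_x$. Let
\[
U=\{A\subseteq\delta : \{x\in I : A\in Z_x\}\in D\}.
\]
Then $U$ is a $\kappa$-complete uniform ultrafilter on $\delta$ and $U\cap\A=Z\cap\A$.

Let $f$ be regressive on $\delta$. For each $x$, $f$ is bounded by some $\beta_x<\delta$ on a set in
$Z_x$. As $|I|<\delta$, the supremum of the $\beta_x$ is below $\delta$, and it bounds $f$ on a set
in $U$. So $U$ is weakly normal.

The projection $(x,\alpha)\mapsto\alpha$ sends the $D$-sum of the $Z_x$ to $U$. It is injective on
$\{(x,\alpha) : \alpha\in A_x\}$, which belongs to that sum. Hence $U$ is isomorphic to the sum, and
\[
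M_U=\Ult\big(M_D,\ [x\mapsto Z_x]_D\big).
\]
The ultrafilter $[x\mapsto Z_x]_D$ is $j_D(\kappa)$-complete in $M_D$, so $M_U$ and $M_D$ have the
same sets of rank less than $j_D(\kappa)$. As $j_D(\kappa)$ is a limit ordinal above $\delta$, we
conclude that
\[
U\cap M_U=U\cap\A=Z\cap M_D\in M_U.\qedhere
\]
\end{proof}

\end{document}
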